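\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath, amssymb, cite, hyperref, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\providecommand{\e}{\varepsilon}
\providecommand{\f}{\varphi}

\title{Maximal VC-dimension and point configurations in thin subsets of $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

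\begin{document}

\begin{abstract}
For a compact set $E\subset\R^d$ and $t>0$, let $\cH_t^d(E)$ be the class of spheres of radius $t$ with centers in $E$, viewed as classifiers on $E$. Its VC-dimension is at most $d+1$. Iosevich, Magyar, McDonald and McDonald showed that for $d\geq 3$ it is at least $3$, for an interval of radii, once the Hausdorff dimension of $E$ exceeds a certain number $s_d\in(d-\frac29,d)$. They asked whether some threshold below $d$ forces the value $d+1$, and observed that none does in the plane.
\\

\noindent We lower their threshold to $\frac{d+2}{2}$. More generally, we show that $\dim E>\frac{d+k-1}{2}$ gives VC-dimension at least $k$ for $2\leq k\leq d$. We also answer their question affirmatively in every dimension $d\geq3$. As a by-product, every compact set of dimension greater than $\frac{d+2}{2}$ contains equilateral $4$-cycles with an interval of side lengths.
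\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of points of a fractal set that can be shattered by congruent spheres centered in the same set. We start with the terminology, for which \cite[Chapter 6]{SB} is a general reference.

\begin{definition}
A family $\cH$ of $\{0,1\}$-valued functions on a set $X$ \emph{shatters} a finite set $C\subset X$ if each function $C\to\{0,1\}$ extends to a member of $\cH$.
\end{definition}

\begin{definition}
The \emph{VC-dimension} of $\cH$ is the supremum of the cardinalities of the sets it shatters.
\end{definition}

Let $E\subset\R^d$ be compact and let $t>0$. For $y\in E$, let $h_y:E\to\{0,1\}$ be the indicator function of $\{x\in E:|x-y|=t\}$, and put
\[
\cH_t^d(E)=\{h_y:y\in E\}.
\]
This class shatters a point exactly when $t$ is a distance between points of $E$, so lower bounds on its VC-dimension refine results on the Falconer distance problem. A recent preprint of OpenAI \cite{OAI} (see also \cite{ILLLR}) shows that the distance set has positive measure when the Hausdorff dimension $\dim E$ exceeds $\frac d2$. For the distance set to contain an interval, the best threshold known to us is still the value $\frac{d+1}{2}$ of Mattila and Sj\"olin \cite{MS}.

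The study of $\cH_t^d(E)$ was begun by Iosevich, Magyar, A.~McDonald and B.~McDonald. Their main result \cite[Theorem 1.3]{IMMM} gives VC-dimension at least $3$, for an interval of $t$, when $d\geq3$ and
\[
\dim E>s_d:=\frac{29d+2-\sqrt{81d^2+116d-156}}{20}.
\]
We know of no later improvement. Our first theorem weakens the hypothesis and strengthens the conclusion.

\begin{theorem}\label{main}
Let $2\leq k\leq d$, and let $E\subset\R^d$ be a compact set with
\[
\dim E>\frac{d+k-1}{2}.
\]
Then $\cH_t^d(E)$ has VC-dimension at least $k$ for all $t$ in a non-degenerate interval.
\end{theorem}

\begin{remark}
One has $s_d>d-\frac29$ for all $d\geq 3$. The case $k=3$ replaces $s_d$ by $\frac{d+2}{2}$; in $\R^3$, it replaces $2.93\ldots$ by $2.5$. The case $k=d$ shows that $\dim E>d-\frac12$ already gives $d$ shattered points. The case $k=2$ removes the assumption $\dim E>d-1$ from \cite[Theorem 1.6]{IMMM}.
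\end{remark}

\begin{remark}
M\'ath\'e \cite{Mathe} showed that for any non-zero polynomial of degree $n$ with rational coefficients in several points of $\R^d$, there is a compact set of dimension $d/n$ on which the polynomial does not vanish at distinct points. For $|x_1-y|^2-|x_2-y|^2$, this is a set $E$ of dimension $\frac d2$ such that no $\cH_t^d(E)$ shatters two points. Thus the threshold in Theorem \ref{main} is within $\frac{k-1}{2}$ of the optimal one, however large $d$ is. We do not know the optimal value.
\end{remark}

\begin{remark}
The analogous problem in $\mathbb F_q^d$ originates in \cite{FIMW}. Improving on \cite{Ascoli}, McDonald Bakas, Diallo and A.~McDonald \cite{MDM} recently obtained VC-dimension at least $k$, for $3\leq k\leq d$, when $|E|>Cq^{\min(d-1,\frac{d+k-1}{2})}$. Theorem \ref{main} has the same exponent for $k<d$, but it does not reach $d-1$ for $k=d$. In $\R^d$, the threshold $\frac{d+m}{2}$ is known to give a positive measure set of edge-length vectors for $m$-stars \cite{IPPS} and for $m$-degenerate graphs \cite{BFOPR}. Those results do not apply here, since the vectors with all entries equal form a null set.
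\end{remark}

The VC-dimension of $\cH_t^d(E)$ never exceeds $d+1$ (Lemma \ref{atmost}). It is asked in \cite{IMMM} whether a non-trivial dimensional threshold forces equality. It is also shown there, using Maga's sets without parallelograms \cite{Maga}, that the answer is no for $d=2$. Our second theorem shows that the answer is yes in all higher dimensions.

\begin{theorem}\label{full}
For every $d\geq3$ there is $\e_d>0$ with the following property. If $E\subset\R^d$ is compact and $\dim E>d-\e_d$, then $\cH_t^d(E)$ has VC-dimension exactly $d+1$ for all $t$ in a non-degenerate interval.
\end{theorem}

\begin{remark}
We do not compute $\e_d$. The embedding theorem of Iosevich and Magyar \cite{IM} treats distance graphs that can be built by adding vertices with at most $d-1$ earlier neighbors, so that each new vertex is free to move on a sphere. The graph needed for Theorem \ref{full} has a subgraph of minimum degree $d$, in which no vertex can move by itself. We get around this by moving three vertices at once. The value $d+1$ is also left open over finite fields in \cite{MDM}.
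\end{remark}

The case $k=3$ of Theorem \ref{main} has the following consequence for cycles.

\begin{corollary}\label{cycle}
Let $d\geq3$, and let $E\subset\R^d$ be compact with $\dim E>\frac{d+2}{2}$. For all $t$ in a non-degenerate interval, there are distinct $x,y,z,w\in E$ with $|x-y|=|y-z|=|z-w|=|w-x|=t$.
\end{corollary}

\begin{remark}
For general compact sets, the earlier thresholds were $\frac{d+3}{2}$ for $d\geq4$, due to Greenleaf, Iosevich and Pramanik \cite{GIP}, and $2.88\ldots$ for $d=3$ \cite[Theorem 1.9]{IMMM}. Under the additional assumption of Ahlfors--David regularity, the preprint \cite{McD} states the threshold $\frac{d+1}{2}$, as a case of an embedding theorem for bipartite graphs. That theorem places no condition on non-adjacent pairs, which shattering requires.
\end{remark}

\subsection{Notation and conventions}
Write $[k]=\{1,\dots,k\}$. As in \cite{IMMM}, $\cG_k$ is the bipartite graph with vertices $x_i$ ($i\in[k]$) and $y_I$ ($I\subset[k]$), in which $x_i$ and $y_I$ are adjacent when $i\in I$. We use the same symbols for the positions of these vertices in $\R^d$. To shatter $k$ points is to place the vertices in $E$ so that
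\begin{equation}\label{shatter}
|x_i-y_I|=t\iff i\in I.
\end{equation}
The points $x_i$ are then automatically distinct.

We write $S(x,t)$ for the sphere with center $x$ and radius $t$, and $A(x,r)=\{y:||x-y|-t|\leq r\}$. A Frostman measure of exponent $s$ is a compactly supported probability measure $\mu$ with $\mu(B(x,r))\lesssim r^s$. A compact set $E$ carries one whenever $s<\dim E$ \cite{Mattila}. Fix a smooth radial function $\f$ of integral $1$ which is positive on the open unit ball and zero elsewhere, and let $\f^r=r^{-d}\f(\cdot/r)$. The same notation is used in other dimensions. Let $\sigma_t$ be the normalized surface measure on $S(0,t)$, and let
\[
\kappa_n=\kappa_{t,n}=\sigma_t*\f^{2^{-n}},\qquad n\geq0.
\]
Locally uniformly in $t>0$, we have the standard bounds $|\widehat{\sigma_t}(\xi)|\lesssim|\xi|^{-\frac{d-1}{2}}$ and
\begin{equation}\label{kappa}
2^n1_{A(x,2^{-n-1})}(y)\lesssim\kappa_n(x-y)\lesssim2^n1_{A(x,2^{-n})}(y).
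\end{equation}
Implicit constants never depend on the scale index $n$.

\section{Learning theory perspective on Theorems \ref{main} and \ref{full}}

Suppose that a learner sees random points of $E$, drawn from an unknown distribution and labeled by an unknown member of $\cH_t^d(E)$. The learner must output, with probability at least $1-\delta$, a classifier with error at most $\e$. If the VC-dimension is $k\geq2$ and $\e,\delta$ are small, the number of samples needed in the worst case lies between constant multiples of
\[
\frac{k+\log(1/\delta)}{\e}\qquad\text{and}\qquad\frac{k\log(1/\e)+\log(1/\delta)}{\e};
\]
see \cite[Chapter 6]{SB}. The following well-known bound limits the size of $k$.

\begin{lemma}\label{atmost}
The VC-dimension of $\cH_t^d(E)$ is at most $d+1$.
\end{lemma}
\begin{proof}
Assume \eqref{shatter}. The perpendicular bisector of $y_{[k]}$ and $y_{[k]\setminus\{i\}}$ contains $x_j$ for $j\neq i$, but not $x_i$. Hence $x_1,\dots,x_k$ are affinely independent.
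\end{proof}

By Theorem \ref{main}, if $\dim E\geq(\frac12+c)d$ for a fixed $c>0$, the sample complexity grows linearly in $d$, as it does for all of $\R^d$. Theorem \ref{full} says that confining the data and the center to a set of nearly full dimension does not lower the VC-dimension at all, for suitable radii.

\section{Configuration integrals corresponding to the shattering graphs}

We use two kinds of configuration integral. For Theorem \ref{main} we count only stars, with respect to a Frostman measure. For Theorem \ref{full} we count copies of all of $\cG_{d+1}$ close to one model configuration.

\subsection{Stars}\label{stars}
Let $\mu$ be a Frostman measure on $E$ of exponent $s\in(\frac{d+1}{2},d)$. The next two lemmas are versions of known estimates (compare \cite{MS,BIT}).

\begin{lemma}\label{L2}
Let $0<\theta<s-\frac{d+1}{2}$. If $g\in C_c^\infty(\R^d)$ and $|\widehat g(\xi)|\leq C_g|\xi|^{\theta-\frac{d-1}{2}}$, then
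\[
\|g*(f\mu)\|_{L^2(\mu)}\lesssim C_g\|f\|_{L^2(\mu)}.
\]
\end{lemma}
\begin{proof}
Put $\alpha=\frac{d-1}{2}-\theta$, so that $0<d-\alpha<s$. Then $\sup_x\int|x-y|^{\alpha-d}d\mu(y)<\infty$. For $f\geq0$, the energy formula and Schur's test give
\[
\int|\widehat{f\mu}(\xi)|^2|\xi|^{-\alpha}d\xi=c\iint\frac{f(x)f(y)}{|x-y|^{d-\alpha}}d\mu(x)d\mu(y)\lesssim\|f\|_{L^2(\mu)}^2.
\]
The bound extends to all $f\in L^2(\mu)$ by linearity. Now apply Cauchy--Schwarz to
$\langle g*(f\mu),f'\rangle_{L^2(\mu)}=\int\widehat g\,\widehat{f\mu}\,\overline{\widehat{f'\mu}}\,d\xi$.
\end{proof}

\begin{lemma}\label{basic}
Let $T_nf=\kappa_n*(f\mu)$ and $M(y)=\sup_{r>0}r^{-1}\mu(A(y,r))$.
\begin{enumerate}[(a)]
\item For each $t>0$, the operators $T_n$ converge in norm to a compact self-adjoint operator $T$ on $L^2(\mu)$.
\item For each $t>0$, we have $T_n1\lesssim M$ and $M\in L^2(\mu)$.
\item The function $m(t)=\langle T1,1\rangle$ is continuous on $(0,\infty)$, and is positive on some interval.
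\end{enumerate}
\end{lemma}
\begin{proof}
Take $\theta\leq1$ in Lemma \ref{L2}. Since $|\widehat\f(2^{-n-1}\xi)-\widehat\f(2^{-n}\xi)|\lesssim|2^{-n}\xi|^\theta$, we get $\|T_{n+1}-T_n\|\lesssim2^{-n\theta}$, locally uniformly in $t$. Each $T_n$ has a bounded symmetric kernel depending continuously on $t$. This proves (a) and the continuity of $m$. By \eqref{kappa},
\[
T_n1\lesssim M\lesssim1+T_01+\sum_{j\geq0}|T_{j+1}1-T_j1|,
\]
which gives (b). Finally, for $\chi\in C_c(0,\infty)$, polar coordinates give
\[
|S^{d-1}|\int\chi(t)m(t)t^{d-1}dt=\iint\chi(|x-y|)d\mu(x)d\mu(y).
\]
As $\mu$ has no atoms, the non-negative function $m$ is not identically zero.
\end{proof}

Fix any $t$ with $m(t)>0$. Let $Y=\{y\in E:M(y)\leq L\}$ and $\nu=\mu|_Y$. By Lemma \ref{basic}(b), we may fix $L$ so large that $\int T_n1\,d\nu\geq m(t)/2$ for all large $n$. By construction,
\begin{equation}\label{good}
\mu(A(y,r))\lesssim r\quad\text{and}\quad T_n1(y)\lesssim1\qquad(y\in Y,\ r>0,\ n\geq0).
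\end{equation}
The approximate $k$-stars centered in $Y$ are counted by the measure
\[
d\Pi_n(x,y)=\prod_{i=1}^k\kappa_n(x_i-y)\,d\mu^k(x)\,d\nu(y),\qquad x=(x_1,\dots,x_k).
\]
By Jensen's inequality, for all large $n$,
\begin{equation}\label{starmass}
\Pi_n(E^k\times Y)=\int(1_YT_n1)^kd\mu\geq(m(t)/2)^k.
\end{equation}

\subsection{The graph $\cG_{d+1}$}\label{manifold}
Let $d\geq3$, let $\cV$ be the vertex set of $\cG_{d+1}$, and let $B$ be the open ball $B(0,3)$. A configuration is a point $p=(p_v)_{v\in\cV}$ of $(\R^d)^\cV$. We abbreviate
\[
z_0=y_{[d+1]},\qquad z_i=y_{[d+1]\setminus\{i\}}\quad(1\leq i\leq d+1),
\]
so that $z_i$ is adjacent to $x_j$ exactly when $i\neq j$. The vertices $x_j$ and $z_i$ form the \emph{core}, and $z_0,x_1,\dots,x_{d+1}$ form the \emph{central star}.

\begin{lemma}\label{model}
Let $x_1,\dots,x_{d+1}$ be the vertices of a regular simplex inscribed in $S(0,1)$. Let $z_0=0$, and let $z_i=-\frac2dx_i$ for $i\geq1$. These points extend to a configuration $p^*\in B^\cV$ such that:
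\begin{enumerate}[(i)]
\item $|x_i-y_I|=1$ if and only if $i\in I$;
\item if $|I|\leq d$, the vectors $x_i-y_I$, $i\in I$, are linearly independent;
\item for each $j$, any $d$ of the $d+1$ vectors $z_i-x_j$, $i\neq j$, are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i,j\geq1$ be distinct. Since $x_i\cdot x_j=-\frac1d$, we have $|x_j-z_i|=1$ and $|x_i-z_i|=1+\frac2d$. Also, $z_i$ does not lie on the hyperplane $\{x:x\cdot x_i=-\frac1d\}$ spanned by its neighbors. This gives (i) and (ii) on the core. The vectors in (iii) span $\R^d$, so up to scaling their only linear relation is
\[
\Big(1-\frac{d^2}{2}\Big)(z_0-x_j)+\frac d2\sum_{i\neq0,j}(z_i-x_j)=0.
\]
No coefficient vanishes, which proves (iii).

Let $1\leq|I|\leq d-1$. The set $\Sigma_I=\bigcap_{i\in I}S(x_i,1)$ contains $0$, which is outside the affine span of $\{x_i\}_{i\in I}$. It is therefore a sphere of dimension $d-|I|\geq1$ disjoint from that span. For $j\notin I$ it contains $z_j\notin S(x_j,1)$, so $\Sigma_I\cap S(x_j,1)$ is nowhere dense in $\Sigma_I$. Choose $y_I\in\Sigma_I$ outside these sets. Choose $y_\varnothing\in B$ outside all the spheres $S(x_j,1)$.
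\end{proof}

Let $\cM$ be the set of configurations in a small neighborhood of $p^*$ with $|x_i-y_I|=1$ whenever $i\in I$. We take the neighborhood so small that $\cM\subset B^\cV$ and (i)--(iii) hold throughout $\cM$. By (ii) and the implicit function theorem, $\cM$ is a real analytic manifold, whose tangent vectors are the solutions $\dot p$ of
\begin{equation}\label{tangent}
(\dot x_i-\dot y_I)\cdot(x_i-y_I)=0\qquad(i\in I).
\end{equation}
For the same reason, the map taking $p$ to its central star is a submersion into the manifold of stars with unit edges, and the central star determines the core. Small rigid motions act on $\cM$ near $p^*$. In particular, each map $p\mapsto p_v$ is a submersion.

Let $dp$ be surface measure on $\cM$. For $S\subset\cV$, $a\in C_c^1(\cM)$ and bounded Borel functions $f_v:\R^d\to\R$, define
\[
\Lambda_a\big((f_v)_{v\in S}\big)=\int_\cM a(p)\prod_{v\in S}f_v(p_v)\,dp.
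\]
We write $\Lambda_af$ when $S=\cV$ and every $f_v$ equals $f$.

\section{Bounds on the configuration integral of $K_{2,l}$}

We keep the notation of Subsection \ref{stars}, and set
\[
K_n(y,z)=\int\kappa_n(x-y)\kappa_n(x-z)d\mu(x).
\]
The integral $\iint K_n^l\,d\nu\,d\nu$ counts approximate copies of the complete bipartite graph $K_{2,l}$, which is the $4$-cycle when $l=2$. We also need non-integer powers.

\begin{proposition}\label{Lq}
If $2\leq q<2s-d$, then $\sup_n\|K_n\|_{L^q(\nu\times\nu)}<\infty$.
\end{proposition}
\begin{proof}
Choose $\theta$ with $\frac{q-1}{2}<\theta<s-\frac{d+1}{2}$. Define $\psi$ by $\widehat\psi(\xi)=1-(1-\widehat\f(\xi/d))^d$. It is smooth, real, radial and supported in the closed unit ball, and
\[
|1-\widehat\psi(\xi)|\lesssim\min(1,|\xi|^d)\leq|\xi|^\theta.
\]
Fix $n$. Let $h_j=\kappa_n*\psi^{2^{-j}}$ for $0\leq j\leq n$, where $\psi^r=r^{-d}\psi(\cdot/r)$, and let $h_{n+1}=\kappa_n$. Each $h_j$ is the convolution of $\sigma_t$ with a function of size $O(2^{jd})$ supported in $\{|x|\leq2^{1-j}\}$. Hence $|h_j(x-y)|\lesssim2^j1_{A(y,2^{1-j})}(x)$, and \eqref{good} gives
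\begin{equation}\label{hj}
\|h_j(\cdot-y)\|_{L^2(\mu)}^2\lesssim2^j\qquad(y\in Y).
\end{equation}
Put $H_j(y,z)=\int h_j(x-y)h_j(x-z)d\mu(x)$, so that $H_{n+1}=K_n$. By \eqref{hj} and Cauchy--Schwarz,
\begin{equation}\label{Hinf}
|H_j|\lesssim2^j\quad\text{on }Y\times Y.
\end{equation}

Next let $g_j=h_{j+1}-h_j$ for $0\leq j\leq n$. Then $|\widehat{g_j}(\xi)|\lesssim2^{-j\theta}|\xi|^{\theta-\frac{d-1}{2}}$, and
\[
(H_{j+1}-H_j)(y,z)=\int g_j(y-x)h_{j+1}(x-z)d\mu(x)+\int g_j(z-x)h_j(x-y)d\mu(x).
\]
Apply Lemma \ref{L2} to the first term with $z\in Y$ fixed, and to the second with $y\in Y$ fixed. Using \eqref{hj}, we obtain
\[
\|H_{j+1}-H_j\|_{L^2(\nu\times\nu)}^2\lesssim2^{j(1-2\theta)}.
\]
Together with \eqref{Hinf}, this gives
\[
\|H_{j+1}-H_j\|_{L^q(\nu\times\nu)}^q\lesssim2^{j(q-2)}2^{j(1-2\theta)}=2^{-j(2\theta-q+1)}.
\]
Since $2\theta>q-1$, these norms have a sum bounded independently of $n$. As $|H_0|\lesssim1$, the proposition follows.
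\end{proof}

\section{Bounds on the configuration integral of $\cG_{d+1}$}

In this section $d\geq3$, and the notation is that of Subsection \ref{manifold}. We measure oscillation by
\[
\|f\|_*=\sup\Big\{\Big|\int f\phi\Big|:\phi\in C_c^1(B),\ \|\phi\|_\infty+\|\nabla\phi\|_\infty\leq1\Big\}.
\]
If $|f|\leq1$, then $\|f\|_*\lesssim1$ and $\|f-f*\f^r\|_*\lesssim r$ for $0<r<1$.

\begin{definition}
Let $v\in S\subset\cV$. We say that $v$ \emph{controls} $S$ if there are a neighborhood $U$ of $p^*$ in $\cM$ and constants $C,\delta>0$ such that
\[
\big|\Lambda_a\big((f_w)_{w\in S}\big)\big|\leq C\|a\|_{C^1}\|f_v\|_*^\delta
\]
for all $a\in C_c^1(U)$ and all Borel functions with $|f_w|\leq1$.
\end{definition}

Our goal is the following smoothing inequality.

\begin{proposition}\label{smoothing}
Every vertex of $\cG_{d+1}$ controls $\cV$.
\end{proposition}

The analytic input is a velocity averaging lemma. Results of this type come from kinetic theory \cite{GLPS,DL,Gerard}. We prove the version we need by the method of \cite{GLPS,DL}.

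\begin{lemma}[Averaging lemma]\label{averaging}
Let $V=(V',V'')$ be a real analytic vector field near the origin of $\R^l_u\times\R^{l'}_\omega$. Suppose that for no unit vector $e\in\R^l$ does $e\cdot V'(0,\omega)$ vanish for all $\omega$ near $0$. Then there are balls $P\subset\R^l$ and $\Omega\subset\R^{l'}$ centered at $0$, and $\delta>0$, with the following property. If $G\in C^1(P\times\Omega)$ satisfies $|G|\leq1$ and $VG=0$, and $a\in C_c^1(P\times\Omega)$, then $g(u)=\int G(u,\omega)a(u,\omega)d\omega$ satisfies
\[
\|g-g*\f^h\|_{L^2(\R^l)}\lesssim h^\delta\|a\|_{C^1}\qquad(0<h<1).
\]
\end{lemma}
\begin{proof}
We first choose $P$, $\Omega$ and $\tau\in(0,1]$ so that
\begin{equation}\label{sublevel}
|\{\omega\in\Omega:|e\cdot V'(u,\omega)|\leq\rho\}|\lesssim\rho^\tau\qquad(u\in P,\ |e|=1,\ 0<\rho<1).
\end{equation}
For each unit vector $e_0$, analyticity provides a directional derivative in $\omega$, of some order $j\geq0$, of $e_0\cdot V'$ which is non-zero at the origin. The same derivative of $e\cdot V'$ is bounded away from zero for $(e,u,\omega)$ near $(e_0,0,0)$. Cover the unit sphere by finitely many such neighborhoods, and take $P,\Omega$ small enough for all of them. If $j=0$, the set in \eqref{sublevel} is empty for small $\rho$. If $j\geq1$, we use Fubini's theorem and the classical fact that $|F^{(j)}|\geq c$ on an interval implies $|\{|F|\leq\rho\}|\leq C_j(\rho/c)^{1/j}$ there (see \cite{CCW}). This proves \eqref{sublevel}.

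Assume $\|a\|_{C^1}\leq1$, and put $\rho=h^{1/5}$. Take a smooth partition of unity $\{\chi_i\}$ on $P$ with $O(\rho^{-2l})$ elements, where $\chi_i$ is supported in $B(u_i,\rho^2)$, $u_i\in P$, $|\nabla\chi_i|\lesssim\rho^{-2}$, and the balls $B(u_i,2\rho^2)$ have bounded overlap. Fix $i$, and let
\[
H=\chi_iaG,\qquad g_i=\int H\,d\omega,\qquad V_i'(\omega)=V'(u_i,\omega).
\]
Since $VG=0$, we have
\begin{equation}\label{transport}
V_i'\cdot\nabla_uH=\dv_uF_1-\dv_\omega F_2+F_3,
\end{equation}
where $F_1=(V_i'-V')H$, $F_2=V''H$ and $F_3=G\dv(\chi_iaV)$. The functions $H,F_1,F_2,F_3$ have sizes $O(1)$, $O(\rho^2)$, $O(1)$, $O(\rho^{-2})$ respectively. They are supported in a set of measure $O(\rho^{2l})$.

Let hats denote Fourier transforms in $u$. Fix a smooth function $\zeta$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $\xi\neq0$, set
\[
\ell(\omega)=\frac{\xi}{|\xi|}\cdot V_i'(\omega),\qquad\Psi=\frac{1-\zeta(\ell/\rho)}{\ell}.
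\]
Then $|\Psi|\lesssim\rho^{-1}$, $|\nabla_\omega\Psi|\lesssim\rho^{-2}$, and
\[
\widehat{g_i}(\xi)=\int\zeta(\ell/\rho)\widehat H\,d\omega+\int\Psi\,\ell\widehat H\,d\omega.
\]
In the first integral we use \eqref{sublevel}. In the second we substitute the Fourier transform of \eqref{transport} for $\ell\widehat H$, and integrate the $F_2$ term by parts. Cauchy--Schwarz gives
\[
|\widehat{g_i}(\xi)|\lesssim\rho^{\tau/2}\|\widehat H\|+\rho^{-1}\|\widehat{F_1}\|+\rho^{-2}|\xi|^{-1}\|\widehat{F_2}\|+\rho^{-1}|\xi|^{-1}\|\widehat{F_3}\|,
\]
where the norms are taken in $L^2(d\omega)$ at the frequency $\xi$. By Plancherel's theorem,
\[
\|\widehat{g_i}\|_{L^2(|\xi|\geq\rho^{-4})}\lesssim\rho^l(\rho^{\tau/2}+\rho+\rho^2+\rho).
\]
For $|\xi|\leq\rho^{-4}$ we have $|1-\widehat\f(h\xi)|\lesssim\rho$, and $\|g_i\|_2\lesssim\rho^l$. Therefore $\|g_i-g_i*\f^h\|_2\lesssim\rho^{l+\tau/2}$. The functions $g_i-g_i*\f^h$ are supported in the balls $B(u_i,2\rho^2)$, so bounded overlap gives $\|g-g*\f^h\|_2^2\lesssim\rho^\tau$.
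\end{proof}

We turn this into rules for establishing control. If $V$ is a vector field on $\cM$, we write $\dot p_v$ for the velocity it gives to the vertex $v$. We say that $V$ \emph{fixes} $v$ if $\dot p_v\equiv0$. All vector fields below are real analytic and defined near $p^*$.

\begin{lemma}\label{rules}
Let $v\in S\subset\cV$.
\begin{enumerate}[(a)]
\item The vertex $v$ controls $\{v\}$. If $v$ controls $S$, it controls each subset of $S$ containing $v$.
\item If $v$ controls $S$ and $v'$ controls $S\setminus\{v\}$, then $v'$ controls $S$.
\item Suppose that $v$ controls a set $S'\subset S$, and that $\pi(p)=(p_w)_{w\in S'}$ is a submersion of $\cM$ into a real analytic submanifold $\cN$ of $(\R^d)^{S'}$. Suppose that a vector field $V$ fixes every vertex of $S\setminus S'$, and that the vectors $d\pi(V(p))$ span $T_{\pi(p^*)}\cN$ as $p$ ranges over any neighborhood of $p^*$ in the fiber $\pi^{-1}(\pi(p^*))$. Then $v$ controls $S$.
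\item Suppose that a vector field fixes every vertex of $S\setminus\{v\}$, that $\dot p_v\neq0$ at $p^*$, and that rotating a configuration about any point rotates $\dot p_v$ in the same way. Then $v$ controls $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We assume $\|a\|_{C^1}\leq1$ throughout.

(a) Integrating $a$ over the fibers of the submersion $p\mapsto p_v$ gives $\Lambda_a(f_v)=\int f_v\phi$, with $\phi\in C_c^1(B)$ and $\|\phi\|_{C^1}\lesssim1$. For the second claim, set the unused functions equal to $1$.

(b) Write $f_v=(f_v-f_v*\f^r)+f_v*\f^r$ with $0<r<1$. The first part contributes $O(r^\delta)$. Absorbing the second part into $a$ produces an amplitude with $C^1$ norm $O(r^{-1})$, so it contributes $O(r^{-1}\|f_{v'}\|_*^{\delta'})$. Now optimize in $r$.

(c) Choose analytic coordinates $(u,\omega)$ centered at $p^*$, in which $u$ is the pullback under $\pi$ of a coordinate system on $\cN$. Absorb the density of $dp$ into $a$. The product $F=\prod_{w\in S'}f_w(p_w)$ depends only on $u$. Since each $p\mapsto p_w$ is a submersion, mollification and dominated convergence allow us to assume that $f_w$ is smooth for $w\in S\setminus S'$. Then $G=\prod_{w\in S\setminus S'}f_w(p_w)$ satisfies $VG=0$, and the spanning hypothesis is the hypothesis of Lemma \ref{averaging}. With $g$ as in that lemma,
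\[
\Lambda_a\big((f_w)_{w\in S}\big)=\int Fg\,du=\int F\cdot(g*\f^h)\,du+O(h^\delta).
\]
Fix a smooth function $\chi(\omega)$ of integral $1$ supported close to $0$. The last integral equals $\Lambda_{\tilde a}((f_w)_{w\in S'})$, where
\[
\tilde a\,dp=(g*\f^h)(u)\chi(\omega)\,du\,d\omega.
\]
We have $\|\tilde a\|_{C^1}\lesssim h^{-1}$. If $a$ is supported close enough to $p^*$ and $h$ is below a fixed constant, then $\tilde a$ is supported in the neighborhood on which $v$ controls $S'$. The total is thus $O(h^\delta+h^{-1}\|f_v\|_*^{\delta'})$, and we optimize in $h$.

(d) Apply (c) with $S'=\{v\}$ and $\cN=\R^d$. The fiber contains all small rotations of $p^*$ about $p_v^*$. The corresponding velocities $\dot p_v$ fill an open subset of a sphere centered at $0$, so they span $\R^d$.
\end{proof}

Rule (d) cannot be applied to the core. Instead we fix every vertex of the core except $x_1,z_2,z_3$, which leaves one degree of freedom. Let
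\[
\cN=\{(x_1,z_2,z_3):|z_2-x_1|=|z_3-x_1|=1\},\qquad\pi(p)=(x_1,z_2,z_3).
\]
The next lemma is the geometric heart of Theorem \ref{full}. It fails in the plane, where the three points always move with a common velocity.

\begin{lemma}[Three-point motion]\label{flex}
The map $\pi:\cM\to\cN$ is a submersion. There is a vector field $V$ which fixes all vertices of the core other than $x_1,z_2,z_3$, and which satisfies the spanning condition in Lemma \ref{rules}(c).
\end{lemma}
\begin{proof}
Given a tangent vector $(\dot x_1,\dot z_2,\dot z_3)$ to $\cN$, put $\dot z_0=\dot x_1$. For $j\geq2$, the edges joining $x_j$ to $z_0,z_2,z_3$ impose at most three equations \eqref{tangent} on $\dot x_j$. These are solvable by (iii), since $d\geq3$. The remaining $\dot y_I$ can then be found by (ii). Hence $\pi$ is a submersion.

\smallskip
\emph{Step 1: the vector field.} For $2\leq j\leq d+1$, let
\[
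w_j=\frac{2(x_j-x_1)}{|x_j-x_1|^2}.
\]
For a point $z$ with $|z-x_1|=1$, we have
\begin{equation}\label{inversion}
|z-x_j|=1\iff w_j\cdot(z-x_1)=1.
\end{equation}
So $w_2-w_3$ is orthogonal to $z_i-x_1$ for $i\notin\{1,2,3\}$. In particular,
\[
\dot x_1=w_2-w_3,\qquad\dot z_0=\dot x_2=\dots=\dot x_{d+1}=0
\]
defines a vector field on the manifold of stars. Let $V$ be an analytic lift of it to $\cM$. For $i=1$ and for $i\geq4$, the equations \eqref{tangent} say that $\dot z_i\cdot(x_j-z_i)=0$ for all $j\neq i$. Hence $\dot z_i=0$ by (ii).

\smallskip
\emph{Step 2: the fiber.} On the fiber of $\pi$ through $p^*$, the points $x_1,z_2,z_3$ are constant. Translate so that $x_1=0$, and write $b=z_2$, $c=z_3$, $y=z_0$. These are linearly independent unit vectors, by (iii). Recall that the central star determines the core. By \eqref{inversion}, a unit vector $y$ and vectors $w_2,\dots,w_{d+1}$, all close to their values at $p^*$, come from a point of the fiber close to $p^*$ if and only if
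\[
w_j\cdot y=1\ \ (\text{all }j),\qquad w_j\cdot b=1\ \ (j\neq2),\qquad w_j\cdot c=1\ \ (j\neq3).
\]
Thus $y$ ranges over an open subset of the unit sphere. Once $y,w_4,\dots,w_{d+1}$ are chosen, the vectors
\[
e_2=w_2-w_4,\qquad e_3=w_3-w_4
\]
range independently over open subsets of $\{y,c\}^\perp$ and $\{y,b\}^\perp$. By (i) and \eqref{inversion}, $e_2\cdot b\neq0$.

Suppose that a linear functional
\[
\alpha\cdot\dot x_1+\beta\cdot\dot z_2+\gamma\cdot\dot z_3
\]
vanishes on $d\pi(V(p))$ for all $p$ in the fiber near $p^*$. The functionals $b\cdot(\dot z_2-\dot x_1)$ and $c\cdot(\dot z_3-\dot x_1)$ vanish on the tangent space of $\cN$. Subtracting multiples of them, we may assume that $\beta\perp b$ and $\gamma\perp c$. It suffices to prove that $\alpha=\beta=\gamma=0$.

\smallskip
\emph{Step 3: the velocities.} We have $\dot x_1=e_2-e_3$. By \eqref{tangent}, $\dot z_2\cdot b=e_2\cdot b$, and $\dot z_2\cdot x_j=\dot z_2\cdot b$ for $j\geq3$. Since $x_j=2w_j/|w_j|^2$, this means that $\dot z_2=(e_2\cdot b)\zeta_1$, where for $r\in\R$ the vector $\zeta_r$ is the solution $\zeta$ of
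\begin{equation}\label{zeta}
\zeta\cdot b=1,\qquad2\zeta\cdot w_j=|w_j|^2\ \ (j\geq4),\qquad2(\zeta-w_4)\cdot e_3=r|e_3|^2.
\end{equation}
This system is non-singular, because $b,x_3,\dots,x_{d+1}$ are linearly independent by (ii). Its solution is an affine function of $r$. In the same way $\dot z_3=-(e_3\cdot c)\zeta_1'$, where $\zeta_r'$ is defined with $c,e_2$ in place of $b,e_3$.

Replace $e_2,e_3$ by $r_2e_2,r_3e_3$, with $r_2,r_3$ close to $1$. We stay in the fiber, and the velocity of $(x_1,z_2,z_3)$ becomes
\[
\big(r_2e_2-r_3e_3,\ \ r_2(e_2\cdot b)\zeta_{r_3},\ \ -r_3(e_3\cdot c)\zeta'_{r_2}\big).
\]
This is a polynomial in $(r_2,r_3)$, so our functional annihilates it for all real $r_2,r_3$. Taking $(r_2,r_3)=(1,0)$, we find that
\begin{equation}\label{relation}
\frac{\alpha\cdot e_2}{b\cdot e_2}+\beta\cdot\zeta_0=0
\end{equation}
at all points of the fiber near $p^*$.

\smallskip
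\emph{Step 4: $\beta=0$ when $d\geq4$.} Fix $y,e_2,w_4,\dots,w_{d+1}$, and let $e_3$ vary. Then $\zeta_0$ stays on the line defined by the first $d-1$ equations in \eqref{zeta}. The direction of this line is
\[
\Theta(y)-\Theta(c),\qquad\text{where}\quad\Theta(y)=\frac{y-b}{1-y\cdot b}.
\]
Indeed, this vector is orthogonal to $b$ and to $w_j$ for $j\geq4$. It is non-zero because $\Theta$ is a stereographic projection, mapping $S^{d-1}\setminus\{b\}$ homeomorphically onto $-b+b^\perp$.

The point $\zeta_0$ does depend on $e_3$. Otherwise $\zeta_0-w_4$ would be orthogonal to all of $\{y,b\}^\perp$, which contains $w_5-w_4$, whereas \eqref{zeta} gives
\[
2(\zeta_0-w_4)\cdot(w_5-w_4)=|w_5-w_4|^2\neq0.
\]
So \eqref{relation} forces $\beta\cdot\Theta(y)=\beta\cdot\Theta(c)$. As $y$ varies, $\Theta(y)$ fills an open subset of $-b+b^\perp$. Since $\beta\in b^\perp$, it follows that $\beta=0$.

\smallskip
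\emph{Step 5: $\beta=0$ when $d=3$.} Put $\Delta=y\cdot(b\times c)$ and $W=(y-b)\times(b-c)$. Solving the linear equations for $w_4$, $e_2$ and $\zeta_0$ gives
\[
w_4=\frac W\Delta,\qquad\frac{e_2}{b\cdot e_2}=\frac{c\times y}{\Delta},\qquad\zeta_0=w_4-\frac{|w_4|^2}{|y-b|^2}\big(y-(y\cdot b)b\big).
\]
Since $\beta\perp b$, the relation \eqref{relation} becomes
\begin{equation}\label{three}
\Delta\,\big(\alpha\cdot(c\times y)+\beta\cdot W\big)=\frac{|W|^2}{|y-b|^2}\,\beta\cdot y.
\end{equation}
Both sides are analytic in $y$ on the connected set $S^2\setminus\{b\}$, and they agree on an open subset. Hence \eqref{three} holds on all of $S^2\setminus\{b\}$.

On the great circle $\Delta=0$ we have $W\neq0$ unless $y\in\{b,c\}$. So $\beta\cdot y=0$ on that circle, and $\beta=\beta_0\,b\times c$ for a scalar $\beta_0$. Then $\beta\cdot y=\beta_0\Delta$. Cancelling $\Delta$ and using continuity, we get
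\[
\alpha\cdot(c\times y)+\beta\cdot W=\beta_0\Big|\frac{y-b}{|y-b|}\times(b-c)\Big|^2\qquad(y\in S^2\setminus\{b\}).
\]
The left side has a limit as $y\to b$. If $y\to b$ in the direction of a unit vector $e\perp b$, the right side tends to $\beta_0(|b-c|^2-(e\cdot c)^2)$. Since $c$ is not parallel to $b$, this depends on $e$ unless $\beta_0=0$. Hence $\beta=0$.

\smallskip
\emph{Step 6: conclusion.} Exchanging the indices $2$ and $3$, which only changes the sign of the velocities, gives $\gamma=0$. Now \eqref{relation} and its counterpart say that $\alpha$ is orthogonal to $\{y,c\}^\perp$ and to $\{y,b\}^\perp$. So $\alpha$ is a multiple of $y$. This holds for an open set of $y$, and therefore $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smoothing}]
We establish three claims.

First, if $|I|\leq d-1$, then $y_I$ controls $\cV$. The vectors $x_j-y_I$, $j\in[d+1]$, span $\R^d$. So for some $j$, the component of $x_j-y_I$ orthogonal to $\{x_i-y_I:i\in I\}$ is non-zero at $p^*$. Take this component as $\dot y_I$, fix all other vertices, and apply Lemma \ref{rules}(d).

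Second, each $z_i$ with $i\geq1$ controls the core. Consider the vector field on $\cN$ for which $\dot x_1=\dot z_3=0$ and $\dot z_2$ is the component of $z_3-x_1$ orthogonal to $z_2-x_1$. Lift it through $\pi$. By Lemma \ref{rules}(d), $z_2$ controls $\{x_1,z_2,z_3\}$. By Lemmas \ref{flex} and \ref{rules}(c), $z_2$ controls the core. The same argument applies after any permutation of $[d+1]$.

Third, each $x_i$ controls the central star. Pick $j\neq i$, let $\dot x_i$ be the component of $x_j-z_0$ orthogonal to $x_i-z_0$, and fix the rest of the star. Lift this field to $\cM$, and apply Lemma \ref{rules}(d).

Now list the vertices as $v_1,\dots,v_N$, starting with the $y_I$ with $|I|\leq d-1$, followed by $z_1,\dots,z_{d+1}$, then $x_1,\dots,x_{d+1}$, and finally $z_0$. By the three claims and Lemma \ref{rules}(a), $v_i$ controls $S_i=\{v_i,\dots,v_N\}$ for every $i$. By Lemma \ref{rules}(b) and downward induction on $i$, every vertex of $S_i$ controls $S_i$. The case $i=1$ is the proposition.
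\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{full} and Corollary \ref{cycle}}

\subsection{Initial reductions and outline of section}
Since $E$ is compact, it is enough to find approximate solutions of \eqref{shatter} in which the edge lengths tend to $t$ while the other distances $|x_i-y_I|$ stay away from $t$. For Theorem \ref{main} with $k\geq3$, the lower bound \eqref{starmass} supplies many stars. In Subsection \ref{upper} we bound from above the measure of the stars that cannot be completed. For Theorem \ref{full}, every configuration in $\cM$ has the required form, so only a lower bound on $\Lambda_a$ is needed. It is proved in Subsection \ref{lower}. Subsection \ref{proofs} completes the proofs and treats the case $k=2$.

\subsection{The upper bound}\label{upper}
We use the notation of Subsection \ref{stars}. Let $I\subsetneq[k]$ and $0<\eta<1$. Call $x\in E^k$ \emph{$(I,n,\eta)$-bad} if there is no $z\in E$ with
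\[
||x_i-z|-t|\leq2^{-n}\ \ (i\in I),\qquad||x_i-z|-t|\geq\eta\ \ (i\notin I).
\]
The bad tuples form a relatively open subset of $E^k$. Discarding stars with a bad set of leaves is the strategy used over finite fields in \cite{Ascoli,MDM}. The estimate \eqref{drc} below is the basic observation behind dependent random choice, as in \cite{CFS}. The additional difficulty in $\R^d$ is that $\eta$ must not depend on $n$, and this is what Proposition \ref{Lq} provides.

\begin{lemma}\label{bad}
Let $k\geq3$ and $s>\frac{d+k-1}{2}$. There is $\vartheta>0$ such that, for all $I\subsetneq[k]$, $n\geq0$ and $0<\eta<1$,
\[
\Pi_n\{(x,y):x\text{ is }(I,n,\eta)\text{-bad}\}\lesssim\eta^\vartheta.
\]
\end{lemma}
\begin{proof}
Choose $q$ with $k-1<q<2s-d$, and put $2\vartheta=1-\frac{k-1}{q}$. Define
\[
D(x)=\int\prod_{i\in I}\kappa_n(x_i-z)d\nu(z),\qquad D'(x)=\sum_{j\notin I}\int_{A(x_j,\eta)}\prod_{i\in I}\kappa_n(x_i-z)d\nu(z),
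\]
where an empty product is $1$. If $x$ is bad, then each $z$ contributing to $D(x)$ lies in $A(x_j,\eta)$ for some $j\notin I$. Hence $D(x)\leq D'(x)$. The measure in question is therefore at most
\begin{equation}\label{split}
\Pi_n\{D\leq\eta^\vartheta\}+\eta^{-\vartheta}\int D'\,d\Pi_n.
\end{equation}

The function $D$ depends only on $(x_i)_{i\in I}$. Integrating out the other $x_j$ by \eqref{good}, and then integrating in $y$, we get
\begin{equation}\label{drc}
\Pi_n\{D\leq\eta^\vartheta\}\lesssim\int_{\{D\leq\eta^\vartheta\}}D\,d\mu^{|I|}\leq\eta^\vartheta.
\end{equation}

In the second term of \eqref{split} we integrate in $x$ first. By \eqref{good},
\[
\int D'\,d\Pi_n\lesssim\iint K_n(y,z)^{|I|}\Phi(y,z)d\nu(y)d\nu(z),\qquad\Phi(y,z)=\int_{A(z,\eta)}\kappa_n(x-y)d\mu(x).
\]
We have $\Phi\lesssim1$ on $Y\times Y$, again by \eqref{good}. By Lemma \ref{basic}(b),
\[
\iint\Phi\,d\nu\,d\nu\leq\int T_n1(x)\,\mu(A(x,\eta))d\mu(x)\lesssim\eta\|M\|_{L^2(\mu)}^2\lesssim\eta.
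\]
H\"older's inequality and Proposition \ref{Lq} now give
\[
\int D'\,d\Pi_n\lesssim\|K_n\|_{L^q(\nu\times\nu)}^{|I|}\,\eta^{1-|I|/q}\lesssim\eta^{2\vartheta}.
\]
Thus both terms in \eqref{split} are $O(\eta^\vartheta)$.
\end{proof}

\subsection{The lower bound}\label{lower}
We zoom in on a cube in which $E$ has almost maximal Hausdorff content. There, $E$ carries a mass distribution that is uniform at all coarse scales. This device is due to Kuca, Orponen and Sahlsten \cite{KOS}. Dyadic cubes are taken half-open, and $\ell(Q)$ denotes the side length of $Q$.

\begin{lemma}\label{dyadic}
Let $J\geq1$ be an integer, and let $0<s<d$ satisfy $2^{J(d-s)}\leq1+2^{-Jd-2}$. Let $E\subset\R^d$ be compact with $\dim E>s$. After translating and dilating $E$, there are probability densities $f_n$, $n\geq J$, such that:
\begin{enumerate}[(a)]
\item $f_J=1_{[0,1)^d}$, and $0\leq f_n\leq2^{1+n(d-s)}$;
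\item $f_{n+1}-f_n$ has integral zero on each dyadic cube of side $2^{-n}$;
\item $f_n$ vanishes on each dyadic cube of side $2^{-n}$ that misses $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a dyadic cube $Q$, let $\mathfrak c(Q)$ be the infimum of $\sum\ell(Q_i)^s$ over all covers of $E\cap Q$ by dyadic cubes $Q_i\subset Q$. Then $\mathfrak c(Q)\leq\ell(Q)^s$, and $\mathfrak c(Q)\leq\sum\mathfrak c(Q_i)$ for every such cover. Put $c_0=\sup_Q\mathfrak c(Q)/\ell(Q)^s$. The last inequality gives $\mathfrak c(Q)\leq c_0\mathfrak c(Q)$ for all $Q$. Since $\dim E>s$, some $\mathfrak c(Q)$ is positive, and so $c_0=1$.

After rescaling, we may therefore assume that $\mathfrak c([0,1)^d)\geq1-2^{-Jd-2}$. Each dyadic cube $Q\subset[0,1)^d$ of side $2^{-J}$ then satisfies
\[
\mathfrak c(Q)\geq1-2^{-Jd-2}-(2^{Jd}-1)2^{-Js}\geq2^{-Js}-2^{-Jd-1}\geq2^{-Jd-1}.
\]
Give each of these cubes the mass $\lambda(Q)=2^{-Jd}$, so that $\lambda(Q)\leq2\mathfrak c(Q)$. Recursively, divide the mass of each cube of positive mass among its children $Q'$ in proportion to $\mathfrak c(Q')$. Since $\mathfrak c(Q)\leq\sum\mathfrak c(Q')$, this is possible, and it preserves the inequality $\lambda\leq2\mathfrak c$. All other cubes receive mass zero. The functions $f_n=2^{nd}\sum_{\ell(Q)=2^{-n}}\lambda(Q)1_Q$ have the stated properties.
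\end{proof}

Let $d\geq3$ and $N=|\cV|$. In Proposition \ref{smoothing} we may use the same $U$ and $\delta$ for all vertices. Fix $a\in C_c^1(U)$ with $a\geq0$ and $\int a\,dp=1$. These choices depend only on $d$. For $t\in[\frac1{12},\frac16]$, the map
\[
L_t(x)=(\tfrac12,\dots,\tfrac12)+tx
\]
sends $B$ into $[0,1)^d$. We now telescope over scales, as is done in \cite{IM,IMMM}.

\begin{lemma}\label{positive}
There are $J$ and $\e_d>0$, depending only on $d$, such that Lemma \ref{dyadic} applies with $s=d-\e_d$, and the resulting densities satisfy
\[
\Lambda_a(f_n\circ L_t)\geq\tfrac12\qquad(n\geq J,\ \tfrac1{12}\leq t\leq\tfrac16).
\]
\end{lemma}
\begin{proof}
Let $J,s$ be as in Lemma \ref{dyadic}, with $d-s\leq\delta/(2N)$, and put $g_n=f_n\circ L_t$. In this proof, implicit constants depend only on $d$. Since $g_J=1$ on $B$, we have $\Lambda_ag_J=1$. The function $g_{n+1}-g_n$ has $L^1$ norm $O(1)$, and it has integral zero on each cube of a grid of mesh $2^{-n}/t$. Hence $\|g_{n+1}-g_n\|_*\lesssim2^{-n}$.

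By multilinearity, $\Lambda_ag_{n+1}-\Lambda_ag_n$ is a sum of $N$ terms. In each term one argument is $g_{n+1}-g_n$, and the others are $g_n$ or $g_{n+1}$. All of these functions are bounded by $2^{1+(n+1)(d-s)}$. Dividing them by this number and applying Proposition \ref{smoothing}, we obtain
\[
|\Lambda_ag_{n+1}-\Lambda_ag_n|\lesssim2^{nN(d-s)}2^{-n\delta}\leq2^{-n\delta/2}.
\]
Therefore $|\Lambda_ag_n-1|\leq C_d2^{-J\delta/2}$ for all $n\geq J$. Choose $J$ to make this at most $\frac12$. Then choose $\e_d\in(0,\delta/(2N)]$ with $2^{J\e_d}\leq1+2^{-Jd-2}$.
\end{proof}

\subsection{Proofs of Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main} for $k\geq3$]
Let $\mu$ be a Frostman measure on $E$ of exponent $s\in(\frac{d+k-1}{2},\dim E)$. By Lemma \ref{basic}(c), it suffices to treat an arbitrary $t$ with $m(t)>0$. By \eqref{starmass} and Lemma \ref{bad}, we can fix $\eta>0$ so small that, for all large $n$, the stars which are bad for some $I$ carry at most half the mass of $\Pi_n$.

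For each large $n$, choose $(x,y)\in E^k\times Y$ such that $\prod_i\kappa_n(x_i-y)>0$ and $x$ is not $(I,n,\eta)$-bad for any $I\subsetneq[k]$. Put $y_{[k]}=y$. For $I\subsetneq[k]$, let $y_I$ be a point $z$ witnessing that $x$ is not bad. These points of $E$ satisfy
\[
||x_i-y_I|-t|\leq2^{-n}\ \ (i\in I),\qquad||x_i-y_I|-t|\geq\eta\ \ (i\notin I).
\]
A subsequential limit as $n\to\infty$ lies in $E$ and satisfies \eqref{shatter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $k=2$]
Let $\mu$ be a Frostman measure on $E$ of exponent $s\in(\frac{d+1}{2},\dim E)$, and let $m(t)>0$. Then $T1\neq0$, so there is a compact set $X\subset\{x\in E:M(x)<\infty\}$ with $1_XT1\neq0$ in $L^2(\mu)$. For $x\in X$, the set $E_x=E\cap S(x,t)$ is $\mu$-null.

Suppose that no pair of points is shattered. Two sets $E_x,E_{x'}$ with $x,x'\in X$ cannot cover $E$, so they must be disjoint or nested. It follows that the compact relation
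\[
R=\{(y,z):y,z\in E_x\text{ for some }x\in X\}
\]
is transitive.

We claim that $(\mu\times\mu)(R)=0$. Suppose that $x\neq x'$, that $E_x\subset E_{x'}$, and that these sets have the same affine span. That span lies in the perpendicular bisector of $x$ and $x'$, so $E_x=E_{x'}$. Hence every non-empty chain of sets $E_x$ has a largest member. Each non-empty section of $R$ is the union of such a chain, and is therefore $\mu$-null. This proves the claim.

The operator $P=T1_XT$ is compact, positive semidefinite and non-zero. Let $l\geq1$, and let $f,g$ be continuous functions with $(\supp f\times\supp g)\cap R=\varnothing$. Then $\langle(T_n1_XT_n)^lf,g\rangle=0$ for all large $n$. Otherwise, compactness would give points $y_0\in\supp f$, $y_1,\dots,y_{l-1}\in E$ and $y_l\in\supp g$ with $(y_{i-1},y_i)\in R$ for all $i$, contradicting transitivity. Hence $\langle P^lf,g\rangle=0$.

As $l\to\infty$, the operators $(P/\|P\|)^l$ converge to the orthogonal projection onto the top eigenspace of $P$. This projection has finite positive rank, so it has a non-zero kernel in $L^2(\mu\times\mu)$. By the previous paragraph, the kernel vanishes almost everywhere off $R$. This is impossible, since $R$ is null.
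\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Let $\e_d$ be as in Lemma \ref{positive}. The conclusion is invariant under translations and dilations of $E$, so we may normalize $E$ as in Lemma \ref{dyadic}. Fix $t\in[\frac1{12},\frac16]$. By Lemma \ref{positive}, for each $n\geq J$ there is $p\in\supp a$ such that $f_n(L_tp_v)>0$ for all $v\in\cV$. By Lemma \ref{dyadic}(c), each point $L_tp_v$ is then within $\sqrt d\,2^{-n}$ of $E$.

Since $\supp a$ and $E$ are compact, there is $p\in\supp a\subset\cM$ with $L_tp_v\in E$ for all $v$. Property (i) holds on $\cM$, so these points satisfy \eqref{shatter} with $k=d+1$. Lemma \ref{atmost} gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cycle}]
Apply Theorem \ref{main} with $k=3$. By \eqref{shatter}, the points $x_1,y_{\{1,2\}},x_2,y_{\{1,2,3\}}$ are distinct, and they form a cycle with all sides equal to $t$.
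\end{proof}

\end{document}
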